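\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\vf}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{\textbf{Definition}}
\newtheorem{Rmk}[Thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[Fixed points and translation length]{Fixed point free surface homeomorphisms and translation length in the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct fixed point free pseudo-Anosov homeomorphisms of closed surfaces which move no curve off itself, and whose stable translation length in the curve graph is arbitrarily close to two. Whether translation distance three can occur, as asked by Wright, remains open; we show that it cannot on branched double covers of tori of genus at least six.
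\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curve graph of a closed oriented surface $S$ of genus $g\geq 2$ has a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of classes with disjoint representatives. A homeomorphism $f$ of $S$ acts on it with a \emph{translation distance} and a \emph{stable translation length}
\[
d(f)=\min_\alpha d(\alpha,f(\alpha)),\qquad
\ell(f)=\lim_{k\to\infty}\frac{d(\alpha,f^k(\alpha))}{k}\leq d(f).
\]
We have $d(f)\geq 2$ when every curve meets its image essentially; following Schleimer \cite{Sch}, $f$ is then called \emph{strongly irreducible}. We have $d(f)\geq 3$ when every curve fills $S$ together with its image.

A homeomorphism which moves all curves far tends to have many fixed points. Aougab, Futer and Taylor \cite[Theorem 1.1]{AFT} proved that, on a given surface, $\log\#\Fix(f)$ is coarsely the logarithm of the dilatation for every strongly irreducible pseudo-Anosov map $f$. Their estimate has an additive error depending on the surface, so it does not decide whether such a map must have a fixed point at all. Wright asked whether there is a fixed point free homeomorphism with $d(f)\geq 3$; see \cite[Question 5]{KL} and \cite{AFT}. Infinite families of pseudo-Anosov maps of one surface without regular fixed points were built by Los \cite{Los} and in \cite{AFT}. By the theorem just quoted, all but finitely many conjugacy classes among them have $d(f)\leq1$, and we know of no earlier fixed point free example with $d(f)\geq 2$.

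In this article we show that strong irreducibility does not force a fixed point, even in a quantitative form, and that no lower bound on $\ell(f)$ smaller than two does. We write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{Thm}\label{thm:main}
There are constants $c,C>0$ and fixed point free pseudo-Anosov homeomorphisms $f_n\colon S_n\to S_n$ of closed oriented surfaces of genus $g_n\to\infty$ such that:
\begin{enumerate}
\item $i(\alpha,f_n(\alpha))\geq c\,g_n$ for every essential simple closed curve $\alpha\subset S_n$;
\item $\displaystyle 2-\frac{C}{\log g_n}\leq \ell(f_n)\leq d(f_n)=2$.
\end{enumerate}
\end{Thm}

This falls short of answering Wright's question. It settles the problem for distance two, and it reaches the exact threshold for distance three: a fixed point free map with $\ell(f)>2$ would answer the question positively, while a negative answer would now imply that the supremum of $\ell$ over fixed point free maps is exactly $2$. Our surfaces are branched double covers of tori, and within this class we do answer the question.

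\begin{Thm}\label{thm:double}
Let $F$ be an affine Anosov map of a torus $T$, with positive eigenvalues and preserving area. Let $S\to T$ be a double cover with more than eight branch points, and let $f\colon S\to S$ be a lift of $F$ without fixed points. Then $d(f)\leq 2$.
\end{Thm}

The construction is short. If $L$ is a hyperbolic automorphism of $\R^2/\Z^2$, then every fixed point of $L^2$ on the covering torus $\R^2/(L+I)\Z^2$ lies over a fixed point of $L$. On a suitable branched double cover, one of the two lifts of $L^2$ therefore fixes all points lying over such points, and the other lift fixes none. The genus grows like the trace of $L$, while the dilatation grows like its square. The rest of the proof shows that one step in the curve graph can absorb only a bounded multiple of the genus in dilatation.

Two ideas are borrowed. The covering is modelled on Lang's isogeny \cite{Lang}, and the choice of lift imitates a familiar fact about finite fields: for $q$ odd, the nontrivial quadratic twist of $y^2=x^q+x$ has no $\mathbb F_{q^2}$-points other than its ramification points. The lower bound on $\ell$ is a flat geometric version of the nesting argument of Masur and Minsky \cite{MM}.

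The last section contains some consequences. For instance, if the filling condition in Wright's question is imposed on the second iterate, the answer is positive.

\begin{Cor}\label{cor:intro}
There is a fixed point free homeomorphism $f$ of a closed surface such that every essential simple closed curve $\alpha$ meets $f(\alpha)$ essentially and fills with $f^2(\alpha)$.
\end{Cor}

A related phenomenon on the torus was found by Bestvina and Handel \cite{BH}, who gave a fixed point free homeomorphism moving no essential simple closed curve off itself. There the intersections between a curve and its image can be removed by an isotopy, whereas ours cannot.

\section{Preliminaries}

\subsection{Lattices and rectangles}\label{sub:lattices}
Let
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \rho=\frac{3+\sqrt5}{2}.
\]
We fix linear coordinates $(x,y)$ on $\R^2$ in which $A(x,y)=(\rho^{-1}x,\rho y)$. The words horizontal, vertical, width and height refer to these coordinates. A \emph{rectangle} is closed and has horizontal and vertical sides, and its area is its width times its height. The \emph{horizontal} and \emph{vertical extents} of a path are the lengths of its projections to the two axes.

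\begin{Lemma}\label{lem:lattice}
There are constants $0<\delta\leq 1$ and $D\geq 1$ with the following properties.
\begin{enumerate}
\item Every nonzero $v\in\frac15\Z^2$ satisfies $|x(v)\,y(v)|\geq\delta$.
\item If $L$ is diagonal in the coordinates $(x,y)$ and has determinant $t>0$, then every rectangle of area at least $Dt$ contains a point of $L\Z^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The quadratic form $v\mapsto\det(v,Av)$ is a nonzero multiple of $xy$. In the standard coordinates it is $a^2-ab-b^2$, which takes nonzero integer values on $\Z^2\setminus\{0\}$. This gives (1).

For (2), applying $L^{-1}$ reduces us to $L=I$. There is $r>0$ such that every rectangle with both sides of length at least $r$ meets $\Z^2$. A power of $A$ preserves $\Z^2$ and areas, and brings the ratio of the sides of a given rectangle into $[\rho^{-1},\rho]$. Hence $D=\max\{1,\rho r^2\}$ works.
\end{proof}

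\begin{Lemma}\label{lem:window}
Let $\Lambda=L\Z^2$ be as in Lemma \ref{lem:lattice}(2), and let $u>0$. Let $\gamma$ be a compact path of vertical extent at most $u$ and horizontal extent at least $t/u$. Let $W$ be a rectangle of width at most $t/(2u)$ and height at least $3Du$. Then some $\Lambda$-translate of $\gamma$ has a subpath which lies in $W$ and joins its vertical sides. The same holds with the two coordinates exchanged.
\end{Lemma}

\begin{proof}
We need $v\in\Lambda$ such that $x(\gamma+v)\supset x(W)$ and $y(\gamma+v)\subset y(W)$. The vectors $v\in\R^2$ with these properties form a rectangle of width at least $t/(2u)$ and height at least $2Du$. By Lemma \ref{lem:lattice}(2) it meets $\Lambda$.
\end{proof}

\subsection{Flat geodesics}\label{sub:geodesics}
From now on a \emph{curve} is an essential simple closed curve. Let $S$ be a branched double cover of a flat torus $T=\R^2/\Lambda$. The pulled back metric has a cone point of angle $4\pi$ over each branch point, so the universal cover of $S$ is a CAT(0) plane. A \emph{saddle connection} is a straight segment between cone points with no cone point in its interior.

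We recall the standard description of closed geodesics; see \cite[Section 2]{DLR}. Every curve $\alpha$ is homotopic to a closed geodesic $\alpha^*$ which is a concatenation of saddle connections, consecutive ones making an angle of at least $\pi$ on both sides. The geodesic in a given homotopy class is unique unless the class contains the core of a flat cylinder. In that case all the geodesics are parallel, and we take $\alpha^*$ in the boundary of the cylinder. Linear maps preserve the angle condition, so affine homeomorphisms take closed geodesics to closed geodesics.

Projecting $\alpha^*$ to $T$ and lifting to $\R^2$ gives a bi-infinite polygonal path, which we call a \emph{development} of $\alpha^*$. Its vertices lie over the branch points, and its $\Lambda$-translates are again developments. In the cylinder case it is a straight line, whose slope does not depend on the choice of $\alpha^*$.

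\begin{Lemma}\label{lem:crossings}
If $\alpha^*$ and $\beta^*$ cross transversely at $k$ distinct regular points of $S$, then $i(\alpha,\beta)\geq k$.
\end{Lemma}

\begin{proof}
Two lifts to the universal cover which cross transversely at a regular point meet only there, because their intersection is convex. They have no common end: otherwise they would be invariant under a common nontrivial deck transformation, and would meet infinitely often. So their ends are linked on the circle at infinity. Distinct crossing points give distinct $\pi_1(S)$-orbits of linked pairs of lifts, and $i(\alpha,\beta)$ is the number of such orbits.
\end{proof}

\section{The fixed point free homeomorphisms}\label{sec:construction}

\subsection{A map in genus two}
Let $\T=\R^2/\Z^2$, and let $p\in\T$ be the point with standard coordinates $(\frac15,\frac25)$. Then $Ap=-p\neq p$, so $A$ exchanges the two points of $P=\{p,-p\}$.

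\begin{Lemma}
There is a double cover $\Sigma\to\T$, branched exactly over $P$, on which $A$ has a lift $\vf\colon\Sigma\to\Sigma$.
\end{Lemma}

\begin{proof}
Such covers correspond to the classes in $H^1(\T\setminus P;\Z/2\Z)$ which are nonzero on the small loops around $p$ and $-p$. These classes form an affine space over $H^1(\T;\Z/2\Z)$, on which $A$ acts by an affine map. Since $\det(A-I)=-1$, this map has a fixed point.
\end{proof}

We denote the deck involution of $\Sigma$ by $\iota$.

\subsection{The surfaces $S_n$}
Let $n$ be a positive \emph{odd} integer, and put
\[
\Lambda_n=(A^n+I)\Z^2,\qquad T_n=\R^2/\Lambda_n,\qquad t_n=\det(A^n+I)=\rho^n+\rho^{-n}+2 .
\]
The map $A$ preserves $\Lambda_n$, so it acts on $T_n$, and $T_n\to\T$ is a covering of degree $t_n$. We define
\[
S_n=\{(z,w)\in T_n\times\Sigma \mid z\text{ and }w\text{ have the same image in }\T\}.
\]
This is a double cover of $T_n$ branched over the $2t_n$ points above $P$. Hence it is a closed connected oriented surface of genus $g_n=t_n+1$. Its deck involution is $(z,w)\mapsto(z,\iota(w))$, and is also denoted by $\iota$. Finally we set
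\[
f_n\colon S_n\to S_n,\qquad f_n(z,w)=\big(A^{2n}z,\ \iota(\vf^{2n}(w))\big).
\]
The map $f_n$ is affine with derivative $A^{2n}$, so it is pseudo-Anosov with dilatation $\rho^{2n}$. Since $t_n\leq 3\rho^n$, we have
\begin{equation}\label{eq:dilatation}
\rho^{2n}\geq t_n^2/9 .
\end{equation}

\begin{Prop}\label{prop:fpf}
The homeomorphism $f_n$ has no fixed points.
\end{Prop}

\begin{proof}
Suppose that $(z,w)$ is fixed, and let $\wt z\in\R^2$ represent $z$. Then
\[
(A^n+I)(A^n-I)\wt z=A^{2n}\wt z-\wt z\in(A^n+I)\Z^2 ,
\]
and therefore $(A^n-I)\wt z\in\Z^2$. So the common image $\bar z\in\T$ of $z$ and $w$ is fixed by $A^n$. As $n$ is odd, $A^n$ exchanges the points of $P$, and thus $\bar z\notin P$. The map $\vf^n$ permutes the two points of $\Sigma$ over $\bar z$, so its square fixes both of them. Hence $\iota(\vf^{2n}(w))=\iota(w)\neq w$, a contradiction.
\end{proof}

\section{Proof of the estimates}

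We first attach a positive number to every curve of $S_n$, which $f_n$ multiplies by its dilatation. We then show that two curves must intersect when the ratio of their numbers exceeds a fixed multiple of $t_n$. This gives the lower bounds in Theorem \ref{thm:main}. The upper bound is Theorem \ref{thm:double}, which is proved afterwards.

In the first two subsections we write $S,T,\Lambda,t$ for $S_n,T_n,\Lambda_n,t_n$. The preimage of $P$ in $\R^2$ is denoted by $\wt B$. It is contained in $\frac15\Z^2$, and so is $\Lambda$. Since $A^n+I$ is diagonal in the coordinates $(x,y)$, Lemma \ref{lem:window} applies to $\Lambda$. We fix the constant
\[
M=192D^2/\delta ,
\]
which does not depend on $n$.

\subsection{The steepness of a curve}

\begin{Def}
Let $h>0$. A curve $\alpha\subset S$ is \emph{$h$-steep} if, in a development of $\alpha^*$, every compact subpath of vertical extent at most $h$ has horizontal extent less than $t/h$. The \emph{steepness} $\sigma(\alpha)$ is the supremum of the $h$ for which $\alpha$ is $h$-steep.
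\end{Def}

By Subsection \ref{sub:geodesics} this depends only on the isotopy class of $\alpha$. An $h$-steep curve is $h'$-steep for all $h'<h$.

\begin{Lemma}\label{lem:sigma}
We have $0<\sigma(\alpha)<\infty$ and $\sigma(f_n(\alpha))=\rho^{2n}\sigma(\alpha)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(1), no edge of the development is horizontal or vertical. A single edge shows that $\alpha$ is not $h$-steep for $h$ large. The edges have only finitely many shapes. For $h$ small, a subpath of vertical extent at most $h$ therefore lies in two consecutive edges, and has horizontal extent $O(h)<t/h$. The last claim holds because $A^{2n}$ multiplies vertical extents by $\rho^{2n}$ and horizontal extents by $\rho^{-2n}$.
\end{proof}

\subsection{Curves of different steepness}

\begin{Prop}\label{prop:key}
Let $k$ be an integer with $1\leq k\leq 2t$. If two curves $\alpha,\beta\subset S$ satisfy $\sigma(\alpha)>Mtk\,\sigma(\beta)$, then $i(\alpha,\beta)\geq k$.
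\end{Prop}

\begin{proof}
Choose $h<\sigma(\alpha)$ and $h'>\sigma(\beta)$ with $h\geq Mtk\,h'$. Replacing $(x,y)$ by $(hx,y/h)$ affects neither the geodesics nor Lemmas \ref{lem:lattice} and \ref{lem:window}. So we may assume that $\alpha$ is $1$-steep and that $\beta$ is not $\eta$-steep, where
\[
\eta\leq\frac{1}{Mtk}=\frac{\delta}{192D^2tk}.
\]
A development of $\beta^*$ then has a subpath of vertical extent at most $\eta$ and horizontal extent at least $t/\eta$. By Lemma \ref{lem:window}:
\begin{itemize}
\item[($*$)] every rectangle of width at most $t/(2\eta)$ and height at least $3D\eta$ contains a subpath of a development of $\beta^*$ joining its vertical sides.
\end{itemize}
Let $a$ be a development of $\alpha^*$. We distinguish two cases.

\smallskip
\emph{Case 1: the vertical extent of $a$ is less than $1$.}
Consider an edge of $a$, of width $w$ and height $s$. We have $s<1$, hence $w<t$. Moreover $ws\geq\delta$ by Lemma \ref{lem:lattice}(1). Thus
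\begin{equation}\label{eq:edge}
s>\delta/t\qquad\text{and}\qquad w/s<t^2/\delta .
\end{equation}
The function $y$ is periodic along $a$, and attains its maximum at a vertex $\wt b\in\wt B$. Let $e_1,e_2$ be the two saddle connections of $\alpha^*$ which meet at the corresponding cone point $b$. Both go downwards from $b$. In coordinates centred at $\wt b$, consider the triangle
\[
\Delta=\Big\{-\frac{\delta}{2t}\leq y\leq 0,\quad |x|\leq\frac{t^2}{\delta}\,|y|\Big\}.
\]
Its width is $t$, so the difference of any two of its points satisfies $|xy|\leq\delta/2$. By Lemma \ref{lem:lattice}(1), $\Delta$ embeds in $T$ and meets $\wt B$ only in its apex. Its preimage in $S$ consists of two copies $\Delta_1,\Delta_2$ of $\Delta$, which meet only in $b$.

By \eqref{eq:edge}, each $e_j$ runs through the interior of one of these copies, from the apex to the base. Two directions in the same copy make an angle smaller than $\pi$, so $e_1$ and $e_2$ use different copies. We number them so that $e_j$ runs through $\Delta_j$.

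Since $3D\eta k<\delta/(2t)$, the open interval $(-\frac{\delta}{2t},0)$ contains $k$ pairwise disjoint closed intervals of length $3D\eta$. For each such interval $Y$, we apply ($*$) to $[-\frac t2,\frac t2]\times Y$. We obtain a subpath of a development of $\beta^*$ which crosses $\Delta$ from its left side to its right side, at heights in $Y$. This subpath avoids $\wt B$, so it is a straight segment. The corresponding piece of $\beta^*$ lies in some $\Delta_j$, and crosses $e_j$ transversely at a regular point. The $k$ points obtained in this way have different heights in $\Delta$, so they are distinct. By Lemma \ref{lem:crossings}, $i(\alpha,\beta)\geq k$.

\smallskip
\emph{Case 2: the vertical extent of $a$ is at least $1$.}
Then $a$ has a subpath of vertical extent $1$, and its horizontal extent is less than $t$. Lemma \ref{lem:window}, with the coordinates exchanged and $u=t$, gives:
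\begin{itemize}
\item[($**$)] every rectangle of height at most $1/2$ and width at least $3Dt$ contains a subpath of a development of $\alpha^*$ joining its horizontal sides.
\end{itemize}
Put $s=\delta/(32Dt)$. Around each point of $\wt B$ consider the rectangle $Q$ which, in coordinates centred at that point, is $[-4Dt,4Dt]\times[-s,s]$. If two of these rectangles met, the difference of their centres would satisfy $|xy|\leq 8Dt\cdot2s=\delta/2$. So they are pairwise disjoint, and they project to $2t$ disjoint embedded rectangles in $T$, each containing exactly one branch point.

Fix one such $Q$. We apply ($**$) to
\[
[-4Dt,-Dt]\times[-s,s]\quad\text{and}\quad[Dt,4Dt]\times[-s,s],
\]
and we apply ($*$) to
\[
[-4Dt,4Dt]\times[-s,-s/2]\quad\text{and}\quad[-4Dt,4Dt]\times[s/2,s].
\]
The latter is allowed because $8Dt\leq t/(2\eta)$ and $s/2\geq 3D\eta$. The four paths we obtain avoid $\wt B$, so they are straight segments. Each of the first two crosses each of the last two transversely, and together they bound a quadrilateral containing the centre of $Q$.

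Each side of the quadrilateral comes with a lift to $S$, contained in $\alpha^*$ or in $\beta^*$. Suppose that these lifts meet over none of the four corners. After applying $\iota$ to the two lifts contained in $\beta^*$, they meet over all four corners. Then the boundary of the quadrilateral lifts to a closed loop. This is impossible, because it encloses exactly one branch point.

So $\alpha^*$ and $\beta^*$ cross transversely at a regular point over each of the $2t$ rectangles. By Lemma \ref{lem:crossings}, $i(\alpha,\beta)\geq 2t\geq k$.
\end{proof}

\subsection{Double covers of tori}

We now work in the setting of Theorem \ref{thm:double}. Write $T=\R^2/\Lambda$, with coordinates in which the derivative of $F$ is $(x,y)\mapsto(\lambda^{-1}x,\lambda y)$, where $\lambda>1$. Let $B\subset T$ be the branch set and $\wt B\subset\R^2$ its preimage. No two points of $\wt B$ lie on a horizontal or vertical line, since their images under the forward or backward iterates of $F$ would come arbitrarily close to each other.

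Choose two distinct points of $\wt B$ at minimal distance in the supremum norm, and let $R$ be the rectangle with these points as opposite corners. By minimality, $R$ contains no other point of $\wt B$. The diagonal joining the two corners projects to a segment $e\subset T$ with embedded interior. It has two lifts $e_0$ and $e_1=\iota(e_0)$ to $S$, where $\iota$ is the deck involution.

The next lemma is a special case of the Fundamental Lemma of \cite{AFT}. We include a proof for completeness.

\begin{Lemma}\label{lem:AFT}
If $f$ has no fixed points, then the interiors of $e_0$ and $f(e_0)$ are disjoint.
\end{Lemma}

\begin{proof}
Suppose that they meet. Then $F$ has a lift $\wt F$ to $\R^2$ such that the diagonals of $R$ and $R'=\wt F(R)$ cross at a corresponding point $z_0$. Their slopes have the same sign, and the diagonal of $R'$ is the steeper one.

Follow the diagonal of $R'$ upwards from $z_0$. It stays strictly above the line containing the diagonal of $R$, so it can leave $R$ only through the top side. It cannot end in $R$, because its endpoint belongs to $\wt B$. Hence $R'$ extends above $R$. In the same way $R'$ extends below $R$, and $R$ extends beyond $R'$ on the left and on the right. It follows that $R\cap R'$ is a rectangle disjoint from $\wt B$, which contains a fixed point $z$ of $\wt F$.

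Let $r\colon R\to S$ be the lift of $R\to T$ which takes the diagonal to $e_0$. Then $r$ and $f\circ r\circ\wt F^{-1}$ are two lifts of $R\cap R'\to T$ which agree at $z_0$. So they agree at $z$, and $f(r(z))=r(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
If the two endpoints of $e$ coincide, then $e_0$ is a simple closed curve, and it is essential because its projection to $T$ is. Its only cone point is not fixed by $f$. By Lemma \ref{lem:AFT} it is disjoint from its image, and $d(f)\leq1$.

Otherwise $\alpha=e_0\cup e_1$ is a simple closed geodesic, hence a curve. The union $\alpha\cup f(\alpha)$ is the preimage of the graph $\Gamma=e\cup F(e)$. The interiors of $e$ and $F(e)$ cross in finitely many points. Over each of them $e_0$ misses $f(e_0)$, by Lemma \ref{lem:AFT}, and therefore meets $f(e_1)$. So $e_0\cup f(e_1)$ defines a continuous section of the double cover over $\Gamma\setminus B$.

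Let $U$ be a component of $T\setminus\Gamma$ whose closure contains no endpoint of $e$ or $F(e)$. Its boundary is a mod $2$ cycle in $\Gamma\setminus B$, so the cover has trivial monodromy along it. Hence $U$ contains an even number of branch points.

At most four components of $T\setminus\Gamma$ have an endpoint in their closure, and at most four branch points lie on $\Gamma$. Since $\#B>8$, some component of $T\setminus\Gamma$ contains at least two branch points. Join two of them inside this component by a simple arc which avoids the others. Its preimage $\beta\subset S$ is a simple closed curve. It is nonseparating, because the cover is still branched over the complement of the arc. As $\beta$ is disjoint from $\alpha$ and $f(\alpha)$, we get $d(\alpha,f(\alpha))\leq2$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the maps $f_n$ of Section \ref{sec:construction}, for odd $n$ large enough that $t=t_n\geq 20M$. They are fixed point free by Proposition \ref{prop:fpf}.

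Let $k=\lfloor t/(10M)\rfloor$. By Lemma \ref{lem:sigma} and \eqref{eq:dilatation}, every curve $\alpha$ satisfies
\[
\sigma(f_n(\alpha))\geq\frac{t^2}{9}\,\sigma(\alpha)>Mtk\,\sigma(\alpha).
\]
Proposition \ref{prop:key} gives $i(\alpha,f_n(\alpha))\geq k\geq t/(20M)\geq g_n/(40M)$. This proves (1), and in particular $d(f_n)\geq2$. The cover $S_n\to T_n$ has $2t>8$ branch points, so $d(f_n)\leq2$ by Theorem \ref{thm:double}.

By Proposition \ref{prop:key} with $k=1$, the values of $\log\sigma$ on two disjoint curves differ by at most $\log(Mt)$. Hence, for all $m\geq 1$,
\[
d(\alpha,f_n^m(\alpha))\geq\frac{m\log\rho^{2n}}{\log(Mt)} .
\]
Using \eqref{eq:dilatation} and $Mt\geq g_n$, we conclude that
\[
\ell(f_n)\geq\frac{\log(t^2/9)}{\log(Mt)}=2-\frac{\log(9M^2)}{\log(Mt)}\geq2-\frac{\log(9M^2)}{\log g_n}.\qedhere
\]
\end{proof}

\section{Applications}

In this section $f_n$, $g_n$ and $C$ are as in Theorem \ref{thm:main}. We begin with the translation distance of the iterates.

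\begin{Cor}\label{cor:iterates}
If $1\leq m<(\log g_n)/C$, then $d(f_n^m)=2m$.
\end{Cor}

\begin{proof}
By the triangle inequality, $m\,\ell(f_n)\leq d(f_n^m)\leq m\,d(f_n)=2m$. The left hand side is larger than $2m-1$.
\end{proof}

The cases $m=1$ and $m=2$ give Corollary \ref{cor:intro}, because curves at distance at least three fill.

Next we return to the estimate of Aougab, Futer and Taylor. By \cite[Theorem 1.1]{AFT} there is a constant $K(g)$ such that every strongly irreducible pseudo-Anosov map $f$ of the closed surface of genus $g$ has dilatation $\lambda(f)$ satisfying
\[
\log\lambda(f)\leq K(g)\log\#\Fix(f)+K(g),
\]
with the convention $\log0=0$. Applying this to $f_n$ and using \eqref{eq:dilatation}, we obtain the following.

\begin{Cor}
For infinitely many $g$, the closed surface of genus $g$ carries a strongly irreducible pseudo-Anosov map with no fixed points and dilatation at least $(g-1)^2/9$. For these $g$, the additive constant in the inequality above is at least $2\log(g-1)-\log9$.
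\end{Cor}

Our last application concerns the Heegaard Floer homology of a mapping torus $Y_f$ with fibre $S$ of genus $g\geq3$. With coefficients in $\Z/2\Z$, its next-to-top term is
\[
HF^+(Y_f,g-2)=\bigoplus_{\langle c_1(\mathfrak s),[S]\rangle=2g-4}HF^+(Y_f,\mathfrak s).
\]
By the work of Lee and Taubes \cite{LT} and of Kutluhan, Lee and Taubes \cite{KLT}, this group has the same dimension as the fixed point Floer homology of $f$; see \cite{BHS} for the combined statement. For a pseudo-Anosov map, Cotton-Clay \cite{CC} showed that this dimension is the sum of the absolute values of the indices of the fixed points. So the group vanishes for $f=f_n$.

\begin{Cor}
For every $\varepsilon>0$ there is a pseudo-Anosov map $f$ of a closed surface of genus $g\geq3$ such that $\ell(f)>2-\varepsilon$ and $HF^+(Y_f,g-2)=0$. In particular, the vanishing of the next-to-top term does not imply that the monodromy takes some curve to a disjoint curve.
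\end{Cor}

\end{document}
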